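\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\z}{\zeta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Compositions of analytic paraproducts]
{A short proof of the boundedness criteria for compositions of analytic paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez determined when the members of a large class of operators built from the analytic paraproducts $T_g$, $S_g$ and $M_g$ are bounded on Hardy and standard Bergman spaces. We give a short proof of their results. Such an operator has a kernel $H(g(z),g(\z))$, where $H$ is a polynomial. Lagrange interpolation along the image of a radius shows that the operator norm controls $H$ on a bidisc whose size measures the oscillation of $g$. The argument is the same for Hardy and Bergman spaces, so it also settles the Hardy space case that those authors left open.
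\end{abstract}

\maketitle

\section{Introduction}

We write $\Hol(\D)$ for the analytic functions on the unit disc $\D$, and $\T$ for the unit circle. Fix $\alpha\ge-1$ and $0<p<\infty$. If $\alpha>-1$, let $d\mu=(\alpha+1)(1-|z|^2)^\alpha\,dA$, with $dA$ the normalized area measure, so that $A^p_\alpha=L^p(\mu)\cap\Hol(\D)$ is the standard Bergman space. If $\alpha=-1$, let $\mu$ be normalized arc length on $\T$, and let $A^p_{-1}$ be the Hardy space $H^p$. A symbol $g\in\Hol(\D)$ gives rise to three \emph{analytic paraproducts},
\[
T_gf(z)=\int_0^zf(\z)g'(\z)\,d\z,\qquad
S_gf(z)=\int_0^zf'(\z)g(\z)\,d\z,\qquad M_gf=gf.
\]
With $\delta_0f=f(0)$, they are related by
\begin{equation}\label{eq:MST}
M_g=T_g+S_g+g(0)\,\delta_0 .
\end{equation}
Let $X$ stand for the Bloch space $\B$ if $\alpha>-1$, and for $BMOA$ if $\alpha=-1$. By \cite{ACi,ACo,AS1,AS2,Po},
\begin{equation}\label{eq:Tg}
T_g\text{ is bounded on }A^p_\alpha\quad\Longleftrightarrow\quad g\in X .
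\end{equation}

Aleman, Cascante, F\`abrega, Pascuas and Pel\'aez \cite{ACFPP1} studied the linear combinations of products of $T_g$, $S_g$ and $M_g$, which they call \emph{$g$-operators}. They put these operators in the form
\begin{equation}\label{eq:form}
L=\sum_{k=0}^nS_g^kT_gP_k(T_g)+S_gP_{n+1}(S_g)+g(0)P_{n+2}(g-g(0))\,\delta_0,
\end{equation}
with $n\ge0$ and polynomials $P_0,\dots,P_{n+2}$, and call $L$ \emph{trivial} when $P_0=\dots=P_{n+1}=0$. Our purpose is to give a short proof of their two main theorems. The first one is \cite[Theorem 1.1]{ACFPP1}.

\begin{theorem}\label{thm:1}
Suppose that $g\in\Hol(\D)$ and that $L$ is given by \eqref{eq:form}.
\begin{enumerate}[label={\sf\alph*)},leftmargin=*,itemsep=3pt]
\item If $L$ is non-trivial and bounded on $A^p_\alpha$, then $g\in X$, that is, $T_g$ is bounded on $A^p_\alpha$.
\item If $L$ is trivial and non-zero, then it is bounded on $A^p_\alpha$ exactly when $g^{\deg P_{n+2}}\in A^p_\alpha$.
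\end{enumerate}
\end{theorem}

The second one, \cite[Theorem 1.2]{ACFPP1}, comes out in a stronger form.

\begin{theorem}\label{thm:2}
Suppose that $g\in\Hol(\D)$ and that $L$ is given by \eqref{eq:form}.
\begin{enumerate}[label={\sf\alph*)},leftmargin=*,itemsep=3pt]
\item If $P_{n+1}\ne0$, then $L$ is bounded on $A^p_\alpha$ exactly when $g\in H^\infty$.
\item If $P_{n+1}=0$ and $P_n(0)\ne0$, then $L$ is bounded on $A^p_\alpha$ exactly when $g^{n+1}\in X$, that is, when $T_{g^{n+1}}$ is bounded on $A^p_\alpha$.
\end{enumerate}
\end{theorem}

In \cite{ACFPP1}, part {\sf b)} appears as two statements, one for $P_n=1$ and one for $\alpha>-1$. The remaining case is posed there as Question 1.3. Theorem~\ref{thm:2} answers that question affirmatively, and we know of no earlier answer.

The original proof of Theorem~\ref{thm:1} combines dilations of the symbol, a determinant computation, formulas for iterated commutators, and the inequality $\|T_g\|^k\lesssim\|T_g^k\|$, which comes from a bilinear estimate for paraproducts. The three cases of \cite[Theorem 1.2]{ACFPP1} then need three more arguments. These use compact perturbations and the Berezin transform, a comparison of the Garsia seminorms of the powers of $g$, and pointwise bounds for the iterates of $T_g$. Later work also relies on iterated commutators. Theorem~\ref{thm:1}~{\sf a)} is extended in this way to all radial weights in \cite{CFPP}, and the boundedness of all single products and of some of their sums is characterized in \cite{ACFPP2}. We do not recover those extensions here.

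Our proof starts from the formula
\begin{equation}\label{eq:kernel}
Lf(z)=f(0)\,B(g(z))+\int_0^zH(g(z),g(\z))\,f'(\z)\,d\z ,
\end{equation}
where $B$ and $H$ are polynomials. Moving the lower limit of integration changes the right-hand side only by a polynomial in $g(z)$ of bounded degree. Hence, if $f$ is a high power of $g-g(a)$ times an almost constant factor, then $Lf$ is almost a polynomial in $g-g(a)$, and its high coefficients depend only on $H$ and $g(a)$. Lagrange interpolation bounds these coefficients by a radial maximal function of $Lf$. The resulting estimate, Proposition~\ref{prop:main}, gives both Theorem~\ref{thm:1}~{\sf a)} and Theorem~\ref{thm:2}~{\sf b)}. The other two statements take a few lines each.

Apart from \eqref{eq:Tg}, we quote only the Hardy--Littlewood maximal theorem and the John--Nirenberg theorem. No result of \cite{ACFPP1} is assumed, but we take two ideas from it. One is to dilate the symbol \cite[Proposition 4.3]{ACFPP1}, and Lemma~\ref{lem:dilation} is a shortened version of that argument. The other is to detect non-triviality by testing on powers of $g-g(0)$ \cite[\S3.2]{ACFPP1}.

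Section~\ref{sec:symbols} selects a point and a scale at which the oscillation of a symbol is essentially largest. Section~\ref{sec:kernel} establishes \eqref{eq:kernel}, and Section~\ref{sec:main} contains the main estimate and the proofs of both theorems.

Throughout, $\|\cdot\|_q$ is the quasi-norm of $A^q_\alpha$ or of $L^q(\mu)$, and $\|L\|$ is the operator quasi-norm on $A^p_\alpha$. We put $\gamma=(\alpha+2)/p$ and $\phi_a(z)=(a-z)/(1-\bar az)$. The functions analytic in a neighbourhood of $\Dc$ form the space $\Hol(\Dc)$, and $[0,z]$ is the segment from $0$ to $z$. Unless otherwise stated, the constants implied by $\lesssim$ and $\simeq$ depend only on $\alpha$, on the exponents $p$ and $q$, and on bounds for the degrees of the polynomials involved.

\section{The spaces of symbols}\label{sec:symbols}

We begin with the two classical facts mentioned above. For $F\in\Hol(\Dc)$ and $z\in\Dc$, let $F^*(z)=\max_{[0,z]}|F|$. Then
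\begin{equation}\label{eq:HL}
\|F^*\|_q\lesssim\|F\|_q\qquad(0<q<\infty).
\end{equation}
For $\alpha=-1$ this is the Hardy--Littlewood theorem \cite[Theorem II.3.1]{Ga}. For $\alpha>-1$, apply that theorem on each circle $|z|=s$ and integrate in $s$.

Next, for $F\in\Hol(\D)$ let
\[
[F]=\sup_{a\in\D}\|F\circ\phi_a-F(a)\|_1 .
\]
Then $F\in X$ if and only if $[F]<\infty$, and
\begin{equation}\label{eq:JN}
\|F\circ\phi_a-F(a)\|_q\lesssim[F]\qquad(a\in\D,\ 0<q<\infty).
\end{equation}
For $BMOA$ this is the conformally invariant form of the John--Nirenberg theorem \cite{Ba,Gi}. For $\B$ it follows by applying the elementary bounds $|F'(0)|\lesssim\|F-F(0)\|_1$ and $|F(z)-F(0)|\le\|F\|_\B\log\frac1{1-|z|}$ to $F\circ\phi_a$, where $\|F\|_\B=\sup_\D(1-|z|^2)|F'(z)|$.

In particular, $X\subset A^q_\alpha$ for every $0<q<\infty$. Writing $F_\lambda(z)=F(\lambda z)$, we also have by Fatou's lemma that
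\begin{equation}\label{eq:Fatou}
[F]\le\sup_{0<r<1}[F_r].
\end{equation}

\begin{proposition}\label{prop:scale}
Let $g\in\Hol(\Dc)$, and let $\Phi$ be a polynomial such that $\Phi(g)$ is not constant. Then there are $a\in\D$ and $\rho>0$ such that $c=g(a)$ and $v=(g\circ\phi_a-c)/\rho$ satisfy
\begin{gather}
\max_{|x-c|\le\rho}|\Phi(x)-\Phi(c)|=\tfrac14[\Phi(g)],\label{eq:scale1}\\
\mu(\{|v|\ge1\})\ge\kappa,\qquad \|v\|_q\lesssim1\quad(0<q<\infty),\label{eq:scale2}
\end{gather}
where $\kappa>0$ depends only on $\alpha$.
\end{proposition}

The proof uses a crude form of the classical inequalities of Chebyshev and Remez.

\begin{lemma}\label{lem:Lagrange}
Let $\Gamma\subset\C$ be a connected set that contains $0$ and meets $\T$. Then every polynomial $P$ of degree at most $N\in\N$ satisfies
\[
\max_{\Dc}|P|\le(N+1)(2N)^N\sup_\Gamma|P| .
\]
\end{lemma}

\begin{proof}
For $0\le i\le N$, pick $x_i\in\Gamma$ with $|x_i|=i/N$. These points of $\Dc$ are at least $1/N$ apart, so the bound follows from Lagrange's interpolation formula.
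\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:scale}]
Let $\tau=[\Phi(g)]$, so that $0<\tau<\infty$. Choose $a$ such that $\Psi=\Phi(g\circ\phi_a)-\Phi(c)$ has $\|\Psi\|_1\ge\tau/2$. We use the Paley--Zygmund argument. If $E_0=\{|\Psi|\ge\tau/4\}$, then the Cauchy--Schwarz inequality and \eqref{eq:JN} give
\[
\tau/4\le\int_{E_0}|\Psi|\,d\mu\le\mu(E_0)^{1/2}\|\Psi\|_2\lesssim\mu(E_0)^{1/2}\,\tau .
\]
Thus $\mu(E_0)\ge\kappa$ for some $\kappa=\kappa(\alpha)>0$.

Let $\omega(t)=\max_{|x-c|\le t}|\Phi(x)-\Phi(c)|$. The quotient $\omega(t)/t$ is positive and continuous, and it is non-decreasing by the Schwarz lemma. So there is a unique $\rho>0$ with $\omega(\rho)=\tau/4$, which is \eqref{eq:scale1}. Since $|\Psi|\le\omega(\rho|v|)$, we have $|v|\ge1$ on $E_0$.

Finally, suppose that $|v(z)|\ge1$. Lemma~\ref{lem:Lagrange}, applied to the polynomial $\Phi(c+\rho v(z)x)-\Phi(c)$ and the curve $v([0,z])/v(z)$, shows that
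\[
|v(z)|\,\omega(\rho)\le\omega(\rho|v(z)|)\lesssim\Psi^*(z).
\]
Hence $|v|\lesssim1+\Psi^*/\tau$ on $\Dc$, and $\|v\|_q\lesssim1$ by \eqref{eq:HL} and \eqref{eq:JN}.
\end{proof}

\section{The kernel of a $g$-operator}\label{sec:kernel}

Let $\partial_1$ denote differentiation in the first variable.

\begin{proposition}\label{prop:kernel}
An operator $L$ of the form \eqref{eq:form} satisfies \eqref{eq:kernel} for some polynomials $B(x)$ and $H(x,y)$ with
\begin{equation}\label{eq:diagonal}
H(x,x)=xP_{n+1}(x),\qquad(\partial_1H)(x,x)=\sum_{k=0}^nP_k(0)\,x^k .
\end{equation}
If $L$ is non-trivial, then $H$ is not constant.
\end{proposition}

\begin{proof}
For $k\ge1$ we have $S_g^kf(z)=\int_0^zg^kf'\,d\z$, and therefore
\begin{equation}\label{eq:SkT}
S_g^kT_g=T_gM_g^k=\tfrac1{k+1}T_{g^{k+1}}\qquad(k\ge0).
\end{equation}
Given a polynomial $K(x,y)$, put
\[
I_Kf(z)=f(0)K(g(z),g(0))+\int_0^zK(g(z),g(\z))f'(\z)\,d\z .
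\]
If $K(x,x)\equiv0$, then $I_Kf(0)=0$ and $(I_Kf)'=g'I_{\partial_1K}f$, which means that $I_K=T_gI_{\partial_1K}$. As $I_1$ is the identity, induction gives $I_{(x-y)^j/j!}=T_g^j$. This is Cauchy's formula for repeated integration. One more step shows that
\[
H_{k,j}(x,y)=\int_y^xt^k\,\frac{(t-y)^j}{j!}\,dt
\quad\text{satisfies}\quad I_{H_{k,j}}=T_gM_g^kT_g^j=S_g^kT_g^{j+1}.
\]
So, writing $P_k(t)=\sum_jc_{k,j}t^j$ for $0\le k\le n$, we may take
\begin{align*}
H(x,y)&=yP_{n+1}(y)+\sum_{k,j}c_{k,j}H_{k,j}(x,y),\\
B(x)&=g(0)P_{n+2}(x-g(0))+\sum_{k,j}c_{k,j}H_{k,j}(x,g(0)).
\end{align*}
Then $\partial_1H=\sum c_{k,j}x^k(x-y)^j/j!$, and \eqref{eq:diagonal} follows. If $H$ is constant, then $P_{n+1}=0$ by \eqref{eq:diagonal}, and all $c_{k,j}$ vanish because the polynomials $x^k(x-y)^j$ are linearly independent.
\end{proof}

From now on $H$ and $B$ are fixed, and $d\in\N$ is a bound for their degrees. For any symbol $g$ we write $L_g$ for the operator defined by \eqref{eq:kernel}. The next lemma lets us work with symbols in $\Hol(\Dc)$.

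\begin{lemma}\label{lem:dilation}
If $g\in\Hol(\D)$ and $0<r<1$, then $\|L_{g_r}\|\le\|L_g\|$.
\end{lemma}

\begin{proof}
For $\lambda\in\T$ we have $L_{g_\lambda}f_\lambda=(L_gf)_\lambda$, so $\|L_{g_\lambda}\|=\|L_g\|$. For $f\in A^p_\alpha$ and $z\in\D$, formula \eqref{eq:kernel} shows that $\lambda\mapsto L_{g_\lambda}f(z)$ belongs to $\Hol(\Dc)$. By subharmonicity,
\[
|L_{g_r}f(z)|^p\le\int_\T|L_{g_\lambda}f(z)|^p\,\frac{1-r^2}{|\lambda-r|^2}\,\frac{|d\lambda|}{2\pi}.
\]
Integrate in $z$ against $\mu$ or, if $\alpha=-1$, over the circles $|z|=s<1$.
\end{proof}

We also record how boundedness interacts with $\phi_a$. A change of variables gives $\|F\circ\phi_a\|_p=\bigl\||\phi_a'|^\gamma F\bigr\|_p$, where
\[
|\phi_a'(z)|=\frac{1-|a|^2}{|1-\bar az|^2}\le\frac4{1-|a|^2}.
\]
We use the upper bound for the outer composition below and the exact value for the inner one, and obtain
\begin{equation}\label{eq:moved}
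\bigl\|\bigl(L_g(F\circ\phi_a)\bigr)\circ\phi_a\bigr\|_p
\le4^\gamma\,\|L_g\|\,\bigl\|(1-\bar az)^{-2\gamma}F\bigr\|_p
\qquad(a\in\D,\ F\in\Hol(\Dc)).
\end{equation}

\section{Main results}\label{sec:main}

\begin{proposition}\label{prop:main}
Let $g$, $\Phi$, $c$ and $\rho$ be as in Proposition~\ref{prop:scale}. Then
\[
\max_{|x|,|y|\le1}|H(c+\rho x,c+\rho y)|\lesssim\|L_g\| .
\]
\end{proposition}

We first isolate the linear algebra in the proof. Let $J=\{d+1,\dots,2d+1\}$. For a polynomial $K(x,y)$ and $j\in J$, put
\[
K_j(x,y)=\int_0^yK(x,t)\,jt^{j-1}\,dt .
\]

\begin{lemma}\label{lem:norm}
Let $\Gamma$ be as in Lemma~\ref{lem:Lagrange}, and let $K(x,y)$ and $\Pi_j(x)$, $j\in J$, be polynomials of degree at most $d$. Then, with a constant that depends only on $d$,
\[
\max_{\Dc\times\Dc}|K|\lesssim\sum_{j\in J}\,\sup_{x\in\Gamma}|\Pi_j(x)+K_j(x,x)| .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Lagrange} with $N=3d+1$, we may assume that $\Gamma=\Dc$. The right-hand side is then a seminorm on the finite-dimensional space of tuples $(K,(\Pi_j)_{j\in J})$, and it is enough to see that it is a norm. Suppose that it vanishes. Since
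\[
K_j(x,x)=jx^j\int_0^1K(x,tx)\,t^{j-1}\,dt
\]
is divisible by $x^{d+1}$, both $\Pi_j$ and $K_j(x,x)$ are zero. So for $x\ne0$ the polynomial $t\mapsto K(x,tx)$, of degree at most $d$, is orthogonal to $1,t,\dots,t^d$ in $L^2([0,1],t^d\,dt)$. Hence $K=0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:main}]
Let $a$, $v$ and $\kappa$ be as in Proposition~\ref{prop:scale}, and put
\[
K(x,y)=H(c+\rho x,c+\rho y),\qquad\Lambda=\max_{\Dc\times\Dc}|K| .
\]
Let $m=\lceil2\gamma\rceil$. For $\delta>0$, to be chosen at the end, and $j\in J$, define
\[
u(\z)=\Bigl(\frac{1-\bar a\z}{1+\delta-\bar a\z}\Bigr)^m,\qquad
Y_j=\bigl(L_g((v^ju)\circ\phi_a)\bigr)\circ\phi_a .
\]
These functions belong to $\Hol(\Dc)$. Until $\delta$ is chosen, all implied constants are independent of it. On $\Dc$ we have $|1+\delta-\bar a\z|\ge\max\{\delta,|1-\bar a\z|\}$, and so $|u(\z)|\le(|1-\bar a\z|/\delta)^{2\gamma}$. Thus \eqref{eq:HL}, \eqref{eq:moved} and \eqref{eq:scale2} give
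\begin{equation}\label{eq:upper}
\|Y_j^*\|_p\lesssim\delta^{-2\gamma}\,\|L_g\|\,\|v^j\|_p\lesssim\delta^{-2\gamma}\,\|L_g\| .
\end{equation}

Now we compute $Y_j(w)$ for $w\in\Dc$. Put $x=v(w)$. The substitution $\z\mapsto\phi_a(\z)$ turns the integral in \eqref{eq:kernel} into an integral from $a$ to $w$. Splitting it at $0$, we get
\[
Y_j(w)=\Pi_j(x)+\int_0^wK(x,v)\,(v^ju)'\,d\z ,
\]
where
\[
\Pi_j(x)=(v^ju)(a)\,B(c+\rho x)+\int_a^0K(x,v)\,(v^ju)'\,d\z .
\]
All that we need about $\Pi_j$ is that it is a polynomial of degree at most $d$ whose coefficients do not depend on $w$. Since $K(x,v)(v^j)'=(K_j(x,v))'$ and $v(0)=0$, an integration by parts yields
\[
Y_j(w)=\Pi_j(x)+u(w)K_j(x,x)+\int_0^w\bigl(K(x,v)v^j-K_j(x,v)\bigr)u'\,d\z .
\]
We have $|K_j|\le\Lambda$ on $\Dc\times\Dc$. Therefore, if $|v|\le1$ on $[0,w]$, then
\begin{equation}\label{eq:pointwise}
|\Pi_j(x)+K_j(x,x)|\le|Y_j(w)|+\Lambda\Bigl(|u(w)-1|+2\max_{[0,w]}|u'|\Bigr).
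\end{equation}

Write $a=|a|\xi$ with $\xi\in\T$. Take $\eta>0$, depending only on $\alpha$, such that $\mu(\{|z-\xi|<\eta\})\le\kappa/2$. By \eqref{eq:scale2}, the set
\[
E=\{z\in\Dc:|v(z)|\ge1,\ |z-\xi|\ge\eta\}
\]
has $\mu(E)\ge\kappa/2$. Fix $z\in E$. Since $|1-tb|\ge\frac12|1-b|$ for $b\in\Dc$ and $0\le t\le1$, we have $|1-\bar a\z|\ge\eta/2$ for $\z\in[0,z]$. As $u$ is the $m$-th power of $1-\delta/(1+\delta-\bar a\z)$, which has modulus at most $1$, it follows that
\[
|u-1|\le2m\delta/\eta\quad\text{and}\quad|u'|\le4m\delta/\eta^2\qquad\text{on }[0,z].
\]
Let $z_0$ be the first point of $[0,z]$ at which $|v|=1$. Then \eqref{eq:pointwise} holds for every $w\in[0,z_0]$, and Lemma~\ref{lem:norm} with $\Gamma=v([0,z_0])$ gives
\[
\Lambda\le C\sum_{j\in J}Y_j^*(z)+C\delta\Lambda\qquad(z\in E),
\]
where $C$ depends only on $\alpha$, $p$ and $d$. Choose $\delta=1/(2C)$. Then $\Lambda\le2C\sum_jY_j^*$ on $E$. Taking the $L^p(\mu)$ quasi-norm over $E$ and using \eqref{eq:upper}, we conclude that $\Lambda\lesssim\|L_g\|$.
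\end{proof}

In the rest of the paper the implied constants may depend on $L$, but not on the dilation parameter $r$.

\subsection{Proof of Theorem~\ref{thm:1}}\label{sec:proof1}

{\sf a)} Suppose that $L=L_g$ is non-trivial and bounded. We may assume that $g$ is not constant. Let $k\in\N$ and $0<r<1$. Apply Propositions~\ref{prop:scale} and~\ref{prop:main} to $g_r$ and $\Phi(x)=x^k$, and recall that $\|L_{g_r}\|\le\|L\|$. We obtain $c\in\C$ and $\rho>0$ such that
\begin{equation}\label{eq:osc}
[g_r^k]\le4k\,(|c|+\rho)^{k-1}\rho
\end{equation}
and $|H(c+\rho x,c+\rho y)|\lesssim1$ on $\Dc\times\Dc$. By Cauchy's inequalities, all coefficients of this last polynomial are $\lesssim1$. Those of top degree are $\rho^{\deg H}$ times the corresponding coefficients of $H$, and $\deg H\ge1$ by Proposition~\ref{prop:kernel}. The coefficient of $x$ is $\rho\,(\partial_1H)(c,c)$. Hence
\begin{equation}\label{eq:Cauchy}
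\rho\lesssim1\qquad\text{and}\qquad\rho\,|(\partial_1H)(c,c)|\lesssim1 .
\end{equation}
Taking $k=1$, we get $[g_r]\le4\rho\lesssim1$, so $g\in X$ by \eqref{eq:Fatou}.

\smallskip
{\sf b)} Here $Lf=f(0)\,L1$, and $\delta_0$ is bounded on $A^p_\alpha$. So $L$ is bounded if and only if $L1=g(0)P_{n+2}(g-g(0))$ belongs to $A^p_\alpha$. Since $L\ne0$, we have $1+|L1|\simeq1+|g|^{\deg P_{n+2}}$, and the assertion follows.\qed

\subsection{Proof of Theorem~\ref{thm:2}}

{\sf a)} If $g\in H^\infty$, then $M_g$, $T_g$ and $\delta_0$ are bounded. So is $S_g$, by \eqref{eq:MST}, and therefore so is $L$.

Conversely, let $L=L_g$ be bounded. Fix $0<r<1$ and $\xi\in\T$. For $0<s<1$ take $a=s\xi$ and $F(z)=(1-\bar az)^{2\gamma}$, and put $f=F\circ\phi_a$. Subharmonicity, \eqref{eq:moved} and Lemma~\ref{lem:dilation} give
\[
|L_{g_r}f(s\xi)|\le\|(L_{g_r}f)\circ\phi_a\|_p\le4^\gamma\|L\| .
\]
The function $t\mapsto f(t\xi)=\bigl(\frac{1-s^2}{1-st}\bigr)^{2\gamma}$ is increasing on $[0,s]$ and equals $1$ at $t=s$. For each fixed $t<1$ it tends to $0$ as $s\to1$. Thus $f(0)\to0$, and the measures $df(t\xi)$ on $[0,s]$ tend weakly to the unit mass at $t=1$. Since $g_r$ is continuous on $\Dc$, formula \eqref{eq:kernel} shows that
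\[
L_{g_r}f(s\xi)\longrightarrow H(g(r\xi),g(r\xi))\qquad(s\to1).
\]
By \eqref{eq:diagonal}, $|gP_{n+1}(g)|\le4^\gamma\|L\|$ on $\D$. The polynomial $xP_{n+1}(x)$ is not constant, so $g\in H^\infty$.

\smallskip
{\sf b)} Suppose that $L$ is bounded. We show that
\begin{equation}\label{eq:powers}
g^k\in X\qquad(1\le k\le n+1).
\end{equation}
We may assume that $g$ is not constant. Given $k$ and $r$, take $c$ and $\rho$ as in \S\ref{sec:proof1}. Since $P_n(0)\ne0$, the polynomial $(\partial_1H)(x,x)$ in \eqref{eq:diagonal} has degree exactly $n$. So \eqref{eq:osc} and \eqref{eq:Cauchy} give
\[
[g_r^k]\lesssim(1+|c|)^n\rho\lesssim\bigl(1+|(\partial_1H)(c,c)|\bigr)\rho\lesssim1,
\]
and \eqref{eq:powers} follows from \eqref{eq:Fatou}.

Conversely, suppose that $g^{n+1}\in X$. Then $S_g^nT_g$ is bounded, by \eqref{eq:SkT} and \eqref{eq:Tg}. This operator has the form \eqref{eq:form} with $P_n=1$ and $P_{n+1}=0$, so what we have just proved gives \eqref{eq:powers}. (That implication was first obtained in \cite[Proposition 2.1]{ACFPP1}; the idea of deducing it from the boundedness of $S_g^nT_g$ is in \cite{CFPP}.) By \eqref{eq:SkT} and \eqref{eq:Tg} again, $S_g^kT_g$ and $P_k(T_g)$ are bounded for $0\le k\le n$. The last term of \eqref{eq:form} is bounded because $g\in X\subset A^q_\alpha$ for every $0<q<\infty$. Hence $L$ is bounded.\qed

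\end{document}
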